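# Quasibreathers: approximate or exact?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasibreathers were introduced by Chechin, Dzhelauhova and Mehonoshina as the nonperiodic localized motions that surround a discrete breather. For the $K_4$-chain, their existence and stability were inferred from the linearized equations of short chains and from simulations. We treat the full nonlinear equations of the infinite chain. For almost every strength $\beta>0$ of the intersite potential, we prove that exact quasiperiodic solutions, with any finite number of frequencies and doubly exponential localization, accumulate on the breather. The breather is linearly stable up to a single threshold $\beta_c\in(0.54,0.6)$. For all but countably many $\beta<\beta_c$, every perturbation of size $\varepsilon$ in the energy space stays small for longer than any power of $1/\varepsilon$. Exceptions do occur: at some $\beta<0.26$ the breather is linearly stable but nonlinearly unstable.

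## I. Introduction

A discrete breather is a solution of a nonlinear lattice that is localized in space and periodic in time [2, 3]. A second, incommensurate frequency usually destroys localization, because some combination frequencies fall into the phonon band. A lattice without harmonic terms has no such band, and one may ask whether it carries localized quasiperiodic motions. Gorbach and Flach [4] argued that it should.

Chechin, Dzhelauhova and Mehonoshina [1] examined this question for the $K_4$-chain, whose on-site and intersite potentials are purely quartic. They decoupled the equations linearized at the breather and found numerically that all transversal modes are bounded for $\beta<0.554$. They concluded that the breather is then surrounded by stable quasiperiodic solutions, which they called *quasibreathers*. This step from the linear to the nonlinear equations requires proof. It involves small divisors, and in the infinite chain the frequencies of the modes accumulate at zero.

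This paper supplies the nonlinear theory, with no smallness assumption on the coupling or on the breather amplitude. In Secs. II and III we construct the breather for every $\beta>0$ and prove that it has a single threshold of linear stability (Theorem 1). In Sec. IV we prove our main result: *exact quasibreathers with any number of frequencies exist for almost every $\beta>0$*, on both sides of the threshold (Theorem 2). In Sec. V we prove nonlinear stability over superpolynomial times for all nonresonant $\beta$ below the threshold (Theorem 3). We also show that the stability asserted in [1] fails at a resonant value (Theorem 4).

Earlier KAM constructions of quasiperiodic and almost periodic breathers use either small amplitudes and a harmonic on-site term [5] or weak coupling [6]. The closest abstract result is Yuan's theorem on normal frequencies with a finite limit point [7]. It requires a power-law approach to the limit, a perturbation that is small relative to the distances from it, and a nondegenerate frequency map. Other theorems allow finitely many zero normal frequencies [8]. Here the frequencies decay doubly exponentially, distant particles are almost free, and we vary only the parameter $\beta$. Bambusi's stability theorems [9] concern weak coupling, and the nonlinear instability of [10] relies on a continuous spectrum. To our knowledge, Theorems 2–4 are new.

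## II. Existence of breathers in the infinite $K_4$-chain

The chain is defined by
$$
\ddot x=-F(x),\qquad F=\nabla U,\qquad U(x)=\frac14\sum_{n\in\mathbb Z}x_n^4+\frac\beta4\sum_{n\in\mathbb Z}(x_{n+1}-x_n)^4. \tag{1}
$$
It has a global flow on the energy space $\ell^4\times\ell^2$ and is invariant under $x(t)\mapsto\sigma x(\sigma t)$. We write $|\cdot|_p$ for the $\ell^p$ norm, and $C,c$ for positive constants. A sequence is even or odd if $x_{-n}=\pm x_n$.

Space and time separate in homogeneous lattices, which is a known route to breathers [11]. Let $\phi(t)=\kappa\,\mathrm{cn}(\kappa t,1/\sqrt2)$, with $\kappa>0$ chosen to give the period $2\pi$. Then $\ddot\phi=-\phi^3$. The function $\phi$ is even, satisfies $\phi(t+\pi)=-\phi(t)$, and is holomorphic for $|\mathrm{Im}\,t|<\pi/2$. The product $\phi(t)V$ solves (1) if $F(V)=V$.

We seek $V_n=\sqrt{1-g}\,(-1)^nu_n$, with $u$ even and $u_0=1$. Put
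$$
a=u_1,\qquad \tau_n=\frac{u_n+u_{n+1}}{1+a}.
$$
Then $F(V)=V$ becomes
$$
\beta=\frac{g}{2(1-g)(1+a)^3},\qquad u_n=(1-g)u_n^3+\frac g2(\tau_{n-1}^3+\tau_n^3)\quad(n\ge1). \tag{2}
$$
Denote the last right-hand side by $T_n(u,g)$. For $0\le g\le1$ consider the box
$$
0\le a\le0.56g,\qquad 0\le u_n\le0.03\quad(n\ge2). \tag{3}
$$
There $\tau_0=1$, $\tau_1\le0.38$, and $\tau_n\le0.06$ for $n\ge2$. Since $g^2(1-g)\le4/27$, we get $T_1\le0.554g$ and $T_n\le0.028$ for $n\ge2$. So $T$ preserves the box.

The absolute row sums of $\partial T/\partial u$ are at most $0.14+0.434$ in the first row and $0.003+0.434+0.012$ in the others. Thus $T$ is a contraction in $\ell^\infty$ with constant $0.58$. Its fixed point $u(g)$ is analytic by the implicit function theorem. It is positive for $g>0$, and $a\ge g/2$. From $|\partial_gT|_\infty\le0.53$ we obtain $|u'|_\infty\le1.27$, where the prime denotes $d/dg$. Therefore
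$$
(\log\beta)'=\frac1{g(1-g)}-\frac{3a'}{1+a}\ge4-3.81>0,
$$
and $g\mapsto\beta$ is an analytic diffeomorphism of $(0,1)$ onto $(0,\infty)$.

Let $M_n=\sup_{j\ge n}|u_j|$. We have $M_2\le1/30$, and (2) gives $M_n\le9M_{n-1}^3$ for $n\ge3$. Both bounds persist for complex $g$ near $[0,1]$. Hence
$$
|u_n|\le10^{-3^{|n|-2}}\qquad(|n|\ge2). \tag{4}
$$
We have obtained *a breather $\phi(t)V$ for every $\beta>0$, analytic in $\beta$*. Other amplitudes follow by scaling.

## III. Linear stability of the breather

### A. Linearized equations

Linearization of (1) gives
$$
\ddot\delta+\phi^2(t)B\delta=0,\qquad B=F'(V),\qquad BV=3V. \tag{5}
$$
With $\delta_n=(-1)^nv_n$ and $b=g/(2(1+a))$,
$$
\langle B\delta,\delta\rangle=3(1-g)\sum_nu_n^2v_n^2+3b\sum_n\tau_n^2(v_n+v_{n+1})^2. \tag{6}
$$
Thus $B$ is compact and positive on $\ell^2$. On even sequences, and also on odd ones, it is a Jacobi matrix with nonzero off-diagonal entries. Within each class its eigenvalues are therefore simple and analytic in $\beta$. Let $\lambda_1>\lambda_2>\cdots$ be the even eigenvalues other than $3$, with eigenvectors $V^1,V^2,\dots$. Let $\lambda_1^->\lambda_2^->\cdots$ be the odd eigenvalues. The following facts are proved in Appendix A.

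**Lemma 1.**

(i) *For all $\beta>0$ we have $\lambda_1<0.8$, $\lambda_2^-<0.8$ and $\lambda_1^-<3$.*

(ii) *There is $\beta_c\in(0.54,0.6)$ such that $\lambda_1^--1$ has the sign of $\beta-\beta_c$.*

(iii) *As $\beta\to0$, the quantities $\lambda_1$, $\lambda_1^-$ and each ratio $\lambda_{j+1}/\lambda_j$ tend to zero.*

(iv) *At $g=1/2$ we have $\lambda_1>1/4$. If $g\le1/2$ and $1/8<\lambda_1<1/4$, then $\langle V,F(V^1)\rangle\ne0$.*

### B. The basic equation

As in [1], each eigenvalue $\Lambda$ of $B$ leads to the equation
$$
\ddot z+\Lambda\phi^2(t)z=0. \tag{7}
$$
Let $M(t,\Lambda)$ be its fundamental matrix, with $M(0,\Lambda)=1$. Since $\phi^2$ is even and $\pi$-periodic, the diagonal entries of $M(\pi,\Lambda)$ are equal. By Yoshida's formula [12], their value is
$$
\Delta(\Lambda)=\sqrt2\cos\Big(\frac\pi4\sqrt{1+8\Lambda}\Big). \tag{8}
$$
This formula accounts for the integer boundaries $1,3,6,10$ observed in [1]. For $1<\Lambda<3$ it gives $\Delta<-1$. For $0\le\Lambda<1$ we write $\Delta=\cos\pi\nu$, where $\nu(\Lambda)$ increases from $0$ to $1$. The function $\nu^2$ is analytic at $0$ and has a simple zero there.

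We need a Floquet transformation that is regular at $\Lambda=0$. The entry $M_{12}(\pi,\Lambda)$ equals $\pi$ at $\Lambda=0$ and cannot vanish while $|\Delta|<1$. So we may set
$$
\varrho^2=\frac{\nu M_{12}(\pi,\Lambda)}{\sin\pi\nu},\qquad L=\begin{pmatrix}0&1\\-\nu^2&0\end{pmatrix},\qquad \Phi(t,\Lambda)=M(t,\Lambda)\begin{pmatrix}\varrho&0\\0&\varrho^{-1}\end{pmatrix}e^{-tL}. \tag{9}
$$
The matrix $\Phi$ is symplectic, $\pi$-periodic, and holomorphic in $\Lambda$ near $[0,1)$, with $\Phi(t,0)=1$. Its diagonal entries are even in $t$ and its other entries are odd. It reduces (7) to the constant system with matrix $L$. If $\psi(t)$ is the first component of $\Phi(t,\Lambda)(1,i\nu)^T$, then $\psi(t)e^{i\nu t}$ solves (7). We write $\nu_j,\psi_j$ for $\Lambda=\lambda_j$, and $\nu_j^-$ for $\Lambda=\lambda_j^-$.

### C. Dependence on the intersite potential

Lemma 1(i), (ii) and Eq. (8) give the rigorous form of the threshold found in [1].

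**Theorem 1.** *For $0<\beta<\beta_c$, every eigenmode of (5) orthogonal to $V$ is bounded in time. For $\beta>\beta_c$, exactly one mode, an odd one, is exponentially unstable.*

By Lemma 1(iii), each of the functions $1,\nu_1(\beta),\nu_2(\beta),\dots$ is of smaller order than the preceding one as $\beta\to0$. Hence *these analytic functions are linearly independent on every interval*.

## IV. Existence of quasibreathers

Let $Y$ and $Y_+$ be the spaces of even sequences with the norms
$$
\sup_n|x_n|\exp(2^{|n|}),\qquad \sup_n|x_n|\exp(\tfrac32\,2^{|n|}).
$$

**Theorem 2.** *For almost every $\beta>0$ and every $d\ge1$ there is a set $\mathcal A\subset(0,\infty)^d$, of relative Lebesgue density one at the origin, with the following property. For each $\varepsilon\in\mathcal A$, Eq. (1) has a solution $x(t)=\mathbf x(\omega t)$, where $\mathbf x:\mathbb T^{d+1}\to Y$ is real analytic and $\omega=(1,\omega_1,\dots,\omega_d)$ has rationally independent components. As $\varepsilon\to0$ in $\mathcal A$, we have $\omega_j\to\nu_j$ and, in $Y$ uniformly in $\theta$,*
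$$
\mathbf x(\theta)=\phi(\theta_0)V+\sum_{j=1}^d\varepsilon_j\,\mathrm{Re}\big[\psi_j(\theta_0)e^{i\theta_j}\big]V^j+o(|\varepsilon|). \tag{10}
$$

Thus most small superpositions of the first $d$ even modes continue to exact solutions, with $|x_n(t)|\le C\exp(-2^{|n|})$ for all time. For small $\varepsilon$, Eq. (10) shows that the indices of the nonzero Fourier coefficients of $\mathbf x$ generate $\mathbb Z^{d+1}$. So all $d+1$ frequencies are present.

### A. Equation for the invariant torus

The force is cubic and couples only neighbors, so $F$ maps $Y$ into the smaller space $Y_+$. This gain of localization drives the proof.

By (4), $B$ is compact on $Y$, $Y_+$ and every $\ell^p$, and its eigenvectors are those found in Sec. III A. We can therefore substitute $B$, restricted to even sequences orthogonal to $V$, for $\Lambda$ in (9). For a holomorphic function $G$ we have $G(B)-G(0)=BG_1(B)$ with $G_1$ holomorphic, so this difference maps $Y$ into $Y_+$.

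Put $X=Y\times Y$ and $X_+=Y_+\times Y_+$. Let $\mathcal K$ be the Banach algebra of bounded operators from $X$ to $X_+$. Let $N(y,\eta)=(\eta,0)$ be the generator of free motion. Fix a compact interval $I\subset(0,\infty)$ of values of $\beta$. Assume that $\varepsilon_j\ge|\varepsilon|^{3/2}$ for all $j$, which discards a set of density zero at the origin.

The deviation $\delta=x-\phi V$ obeys (5) with a right-hand side that is $O(\|\delta\|_Y^2)$ in $Y_+$. Write the component of $(\delta,\dot\delta)$ along $V^0:=V$ as
$$
|\varepsilon|\,(r_0\phi+s_0\dot\phi,\ 2r_0\dot\phi+s_0\ddot\phi).
$$
This substitution is invertible because $\phi^4+2\dot\phi^2$ is a positive constant. It turns the linear equation into $\dot r_0=0$, $\dot s_0=r_0$.

Write the part orthogonal to $V$ as $\Phi(t,B)z$. For $1\le j\le d$, write the component of $z$ along $V^j$ as
$$
\varepsilon_je^{r_j}\big(\cos(\theta_j+s_j),\,-\nu_j\sin(\theta_j+s_j)\big),\qquad \theta_j=(\nu_j+\mu_j)t.
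$$
Write the rest of $z$ as $|\varepsilon|(y,\eta)$. The unknown frequency shifts $\mu_j$ act as counterterms, in the spirit of Moser [13]. Put $\theta_0=t$ and
$$
Z=\Big(y+\sum_{j=0}^dr_jV^j,\ \ \eta+\sum_{j=0}^ds_jV^j\Big)\in X.
$$
We identify $\mu\in\mathbb R^d$ with $(0,\sum_{j=1}^d\mu_jV^j)\in X$. A function $Z(\theta)$ gives a solution of (1) if
$$
\omega\cdot\partial_\theta Z=A^0Z-\mu+f(\theta,Z),\qquad \omega=\omega^0+(0,\mu),\qquad\omega^0=(1,\nu_1,\dots,\nu_d). \tag{11}
$$
Here $A^0$ sends $(r_0,s_0)$ to $(0,r_0)$, vanishes on the other pairs $(r_j,s_j)$, and acts as $L(B)$ on $(y,\eta)$. The data are holomorphic in $\beta$ near $I$, real for real arguments, and have three further properties.

(a) $A^0-N\in\mathcal K$. The spectrum of $A^0$, on $X$ and on $X_+$, is $\{0\}\cup\{\pm i\nu_j:j>d\}$.

(b) For $|\mathrm{Im}\,\theta|\le1$ and $\|Z\|_X\le1$, the map $f$ is holomorphic with values in $X_+$, and
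$$
\|f\|_{X_+}\le C|\varepsilon|^2/\min_j\varepsilon_j\le C|\varepsilon|^{1/2}.
$$

(c) Let $R$ change the signs of $\eta$ and of all $s_j$. Let $S$ change the signs of $y$ and $\eta$ only. Put $\boldsymbol\pi=(\pi,\dots,\pi)$. Then $A^0R=-RA^0$, $A^0S=SA^0$, and
$$
f(-\theta,RZ)=-Rf(\theta,Z),\qquad f(\theta+\boldsymbol\pi,SZ)=Sf(\theta,Z).
$$

Property (c) holds because the two substitutions send $(x,\dot x)$ to $(x,-\dot x)$ and $(-x,-\dot x)$, respectively. The second symmetry excludes a mean force on the distant particles, which have almost no restoring force.

### B. Small divisors

Write $(\mathrm{ad}A)T=AT-TA$. A pair $(\omega,A)$ with $A-N\in\mathcal K$ satisfies *condition* $(M_m)$ if, for all $k\in\mathbb Z^{d+1}$ with $0<|k|\le2^m$,
$$
\|(ik\cdot\omega-A)^{-1}\|_{X\to X}\le e^{m^4},\qquad \|(ik\cdot\omega-\mathrm{ad}A)^{-1}\|_{\mathcal K\to\mathcal K}\le e^{m^4}. \tag{12}
$$
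Let $\gamma_m=\exp(-(3/2)^m)$. The next lemma is proved in Appendix B.

**Lemma 2.**

(i) *For almost every $\beta\in I$, the pair $(\omega^0,A^0)$ satisfies $(M_m)$ for all large $m$.*

(ii) *Let $m_0$ be large, depending only on $I$ and $d$, and suppose $\|f\|_{X_+}\le\gamma_{m_0}$ on the domain in (b). Consider the $\beta\in I$ at which $(\omega^0,A^0)$ satisfies $(M_{m_0})$. For all of them outside a set of measure at most $e^{-cm_0^2}$, Eq. (11) has a real analytic solution with $\|Z\|_X+|\mu|\le C\gamma_{m_0}^{1/2}$ and with rationally independent $\omega$. The excluded set is jointly measurable in $(\beta,\varepsilon)$.*

*Proof of Theorem 2.* Let $I_M$ be the set of $\beta\in I$ at which $(\omega^0,A^0)$ satisfies $(M_m)$ for all $m\ge M$. By (i), these sets exhaust $I$ up to a null set.

On the shell $2^{-l-1}<|\varepsilon|\le2^{-l}$, with $l$ large, property (b) allows the choice $m_0=\lceil\log l\rceil$. Let $p_l(\beta)$ be the fraction of the admissible part of this shell that is excluded in (ii). Fubini's theorem gives
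$$
\int_{I_M}p_l\,d\beta\le\exp(-c\log^2l)
$$
for large $l$. The right-hand side is summable, so $p_l(\beta)\to0$ for almost every $\beta$. This is the density statement. Since $Z$ and $\mu$ tend to zero, the substitutions of Sec. IV A give (10). Countably many choices of $I$ and $d$ complete the proof. ∎

## V. Nonlinear stability of the breather

### A. Reduction and normal forms

We now consider arbitrary perturbations in the energy space for $\beta<\beta_c$, or even perturbations for any $\beta>0$. By scaling, we may assume that the solution has the energy $E_0$ of the breather. Write
$$
x=\rho\phi(\vartheta)V+y,\qquad\dot x=\rho^2\dot\phi(\vartheta)V+\eta,\qquad y,\eta\perp V.
$$
Put $z=(y,\eta)$ and $\|z\|=|y|_4+|\eta|_2$. The action conjugate to $\vartheta$ is $J=4E_0\rho^3/3$, and the energy is
$$
H=E_0\rho^4+\tfrac12|\eta|_2^2+\tfrac12\rho^2\phi^2\langle By,y\rangle+\rho\phi\langle V,F(y)\rangle+U(y).
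$$
For small $z$ we solve $H=E_0$ in the form $J=4E_0/3-K(\vartheta,z)$. Then $\rho=1+O(\|z\|^2)$ and $\dot\vartheta=1+O(\|z\|^2)$. With $\vartheta$ as time, $z$ moves under the analytic Hamiltonian
$$
K=H_2+\phi\langle V,F(y)\rangle+\big[U(y)+H_2P_2\big]+O(\|z\|^5). \tag{13}
$$
Here $H_2=\frac12|\eta|_2^2+\frac12\phi^2\langle By,y\rangle$, and $P_2(\vartheta,z)$ is a bounded quadratic form. The substitution $z\mapsto\Phi(\vartheta,B)z$ replaces the quadratic part by
$$
K_2=\tfrac12|\eta|_2^2+\tfrac12\langle\nu^2(B)y,y\rangle.
$$

Birkhoff transformations are well defined in this space. Indeed, the gradient of an analytic function lies in $\ell^{4/3}\times\ell^2$, so its Hamiltonian vector field takes values in $\ell^2\times\ell^2\subset\ell^4\times\ell^2$.

A generating Hamiltonian $\chi(\vartheta,z)$ of degree $j\ge3$ changes the term of degree $j$ by $\pm(\partial_\vartheta\chi+d\chi\cdot L(B)z)$ and leaves lower terms unchanged. On $j$-linear forms, the second summand is a sum of $j$ commuting operators, one for each argument. So on the harmonic $e^{il\vartheta}$ the spectrum of the whole operator lies among the numbers
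$$
i(l+\sigma_1+\dots+\sigma_j),\qquad \sigma_1,\dots,\sigma_j\in\{0,\pm\nu_n,\pm\nu_n^-:n\ge1\}. \tag{14}
$$
For even perturbations the $\nu_n^-$ are omitted. A harmonic can be removed if none of these numbers vanishes, and the inverses are uniformly bounded for large $|l|$. The symmetry $(\vartheta,z)\mapsto(\vartheta+\pi,-z)$ is preserved at each step, so only harmonics with $l\equiv j\pmod2$ occur.

### B. Nonresonant couplings

Call $\beta<\beta_c$ *nonresonant* if no finite integer combination of the $\nu_n,\nu_n^-$ is a nonzero integer. Each combination is analytic on $(0,\beta_c)$ and tends to zero as $\beta\to0$. Hence only countably many $\beta$ are resonant.

**Theorem 3.** *Let $\beta<\beta_c$ be nonresonant. For every integer $r\ge1$ there are $C,\varepsilon_0>0$ with the following property. Suppose that, for some $t_0$,*
$$
|x(0)-\phi(t_0)V|_4+|\dot x(0)-\dot\phi(t_0)V|_2\le\varepsilon\le\varepsilon_0.
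$$
*Then for $|t|\le\varepsilon^{-r}$ there is a phase $\vartheta=\vartheta(t)$ such that*
$$
|\dot x-\dot\phi(\vartheta)V|_2+|x-\phi(\vartheta)V|_4^2+\sup_n|V_n|\,|x_n-\phi(\vartheta)V_n|\le C\varepsilon. \tag{15}
$$
*For even initial data, the same holds for all but countably many $\beta>0$.*

*Proof.* The form $K_2$ does not control $\|z\|$, so we use
$$
\mathcal E(z)=|\eta|_2^2+\langle By,y\rangle+|y|_4^4.
$$
For small $z$ we have $\|z\|\le2\mathcal E^{1/4}$. Also $3\sum V_n^2y_n^2\le\mathcal E$ by (6).

If $G(0)=0$, then $|G(B)y|_2\le C\langle By,y\rangle^{1/2}$. This follows from the spectral theorem on $\ell^2$ and extends to $\ell^4$ by density. Therefore $\Phi^{\pm1}z-z=O(\mathcal E^{1/2})$. Birkhoff transformations and their inverses also displace $z$ by $O(\|z\|^2)=O(\mathcal E^{1/2})$. All our substitutions thus change $\mathcal E$ by bounded factors only.

Remove all harmonics $l\ne0$ in degrees below $s=2r+6$. We obtain $K=\mathcal N(z)+O(\|z\|^s)$, where $\mathcal N$ is an autonomous polynomial with terms of even degree only. We claim that
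$$
\mathcal N=K_2+U(y)+o(\mathcal E)\qquad(z\to0). \tag{16}
$$
Terms of degree at least six are $O(\mathcal E^{3/2})$. The quartic term is the $\vartheta$-average of $K_4\pm\frac12\{K_3,\chi_3\}$. Here $K_3,K_4$ are the terms of (13) in the Floquet variables, and $\chi_3$ is the cubic generator. Since $H_2=O(\mathcal E)$ and $\Phi z-z=O(\mathcal E^{1/2})$, we have $K_4=U(y)+O(\mathcal E^{5/4})$.

The gradient of $\chi_3$ is $O(\mathcal E^{1/2})$. The gradient of $\langle V,F(y)\rangle$ has $\ell^1$ norm at most
$$
C\sum_n(|V_{n-1}|+|V_n|+|V_{n+1}|)\,y_n^2.
$$
Now $y_n^2\le\min(\mathcal E^{1/2},\mathcal E/V_n^2)$, so this sum is $o(\mathcal E^{1/2})$ by dominated convergence. Hence $\{K_3,\chi_3\}=o(\mathcal E)$, which proves (16).

The ratio $\nu^2(\Lambda)/\Lambda$ lies between positive constants on the relevant spectrum, and $U(y)$ is comparable to $|y|_4^4$. So (16) gives $c\mathcal E\le\mathcal N\le C\mathcal E$. Along solutions,
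$$
|d\mathcal N/d\vartheta|\le C\|z\|^s\le C\mathcal N^{s/4}.
$$
The scaling to energy $E_0$ has factor $1+O(\varepsilon)$, so initially $\mathcal N\le C_1\varepsilon^2$. As long as $\mathcal N\le2C_1\varepsilon^2$, its change over a time $O(\varepsilon^{-r})$ is $O(\varepsilon^3)$. The bound therefore persists over that time, and (15) follows. For even data only the $\nu_n$ enter, and they are analytic for all $\beta>0$. ∎

### C. A resonant coupling

By (8), $\Delta(1/8)>1/2>\Delta(1/4)$. Lemma 1(iii), (iv) therefore provides a value $\beta_*$ with $g<1/2$, $1/8<\lambda_1<1/4$ and $\nu_1=1/3$. Since $a\ge1/4$ at $g=1/2$, Eq. (2) gives $\beta_*<0.26$. The classical instability at a third-order resonance [14] survives here, despite the infinitely many slow modes.

**Theorem 4.** *At $\beta=\beta_*$ the linearly stable breather is orbitally unstable. There is $c>0$ such that, for every small $\varepsilon$, some even solution starts within $C\varepsilon$ of the breather orbit in $\ell^4\times\ell^2$ and reaches distance $c$ from it within time $C/\varepsilon$.*

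*Proof.* We work with even sequences in the Floquet variables. Let $(y^1,\eta^1)$ be the component along $V^1$, and put $\zeta=y^1-3i\eta^1$. Let $w=(y,\eta)$ now denote the remaining components. Their frequencies are at most $\nu_2<1/3$.

We apply (14) separately to terms of given degrees in $\zeta,\bar\zeta,w$. In degree three, $l$ is odd, and everything can be removed except $\zeta^3e^{-i\vartheta}$ and its conjugate. In degree four, $l$ is even, and all terms with $l\ne0$ can be removed. So can the terms with $l=0$ that are linear in $w$.

The coefficient of $\zeta^3e^{-i\vartheta}$ is
$$
\frac{\langle V,F(V^1)\rangle}{8\pi}\int_{-\pi/2}^{\pi/2}\phi(t)\big(\psi_1(t)e^{it/3}\big)^3dt. \tag{17}
$$
The first factor is nonzero by Lemma 1(iv). By (9), the argument of $\psi(t)e^{i\nu t}$ is odd in $t$. It is increasing because the Wronskian is positive. Its increment over a period is $\pi\nu$ modulo $2\pi$, and continuity from $\Lambda=0$ shows that it is exactly $\pi\nu$. For $\nu=1/3$ the argument thus lies in $(-\pi/6,\pi/6)$ when $|t|<\pi/2$. The integrand has positive real part there, so (17) is nonzero.

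Let $\xi$ be a suitable constant multiple of $\zeta e^{-i\vartheta/3}$. Then
$$
\frac{d\xi}{d\vartheta}=\bar\xi^2+O(\|z\|^3),\qquad \frac{dw}{d\vartheta}=L(B)w+\Gamma(\zeta)w+O(|\xi|\|w\|^2+\|w\|^3+\|z\|^4).
$$
Here $\Gamma$ is quadratic in $\zeta,\bar\zeta$. It takes values in $\ell^2\times\ell^2$, and the last remainder is measured in that norm.

Let $[w]=(2K_2(w))^{1/2}$, a norm conserved by the linear flow. By Pitt's theorem [15], every bounded operator from $\ell^4$ to $\ell^2$ is compact. A bounded sequence in $\ell^4$ with $\langle By,y\rangle\to0$ tends weakly to zero. It follows that for every $\alpha>0$,
$$
|\Gamma(\zeta)w|_2\le|\xi|^2\big(\alpha|y|_4+C_\alpha[w]\big).
$$
Consider the region
$$
|\arg\xi|\le0.1,\qquad[w]\le|\xi|^{5/2},\qquad|y|_4\le|\xi|^{3/2},\qquad0<|\xi|\le c.
$$
Choose $\alpha$ and then $c$ small. In this region, with upper derivatives for the norms,
$$
\frac{d|\xi|}{d\vartheta}\ge0.9|\xi|^2,\qquad\frac{d\arg\xi}{d\vartheta}=-|\xi|\sin(3\arg\xi)+O(|\xi|^2),
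$$
$$
\frac{d[w]}{d\vartheta}\le|\xi|^{7/2},\qquad\frac{d|y|_4}{d\vartheta}\le1.1|\xi|^{5/2}.
$$
The bounds $|\xi|^{5/2}$ and $|\xi|^{3/2}$ grow at rates at least $2.25|\xi|^{7/2}$ and $1.35|\xi|^{5/2}$. So a solution can leave the region only through $|\xi|=c$. The solution that starts at $\xi=\varepsilon$, $w=0$ gets there within a $\vartheta$-interval of length $1/(0.9\varepsilon)$. ∎

## VI. Conclusion

In the infinite $K_4$-chain, quasibreathers exist as *exact solutions*: they are quasiperiodic, remain localized forever, and can have any finite number of frequencies. For almost every coupling, this confirms the existence predicted in [1, 4]. The stability picture of [1] holds in a corrected form. Below the linear threshold, the breather and the motions near it persist over superpolynomial times, apart from a countable set of couplings that is not empty.

Theorem 2 excites only even modes, and it does not say that every nearby solution is quasiperiodic. Stability for infinite time at nonresonant couplings remains open. Our proofs use the absence of phonons, so they do not apply to the James breathers also studied in [1].

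## Appendix A: Proof of Lemma 1

We use the variables $v$ of (6). In an orthonormal basis of even sequences,
$$
B_{00}=3(1-g)+6b,\qquad B_{01}=3\sqrt2\,b,
$$
$$
B_{nn}=3(1-g)u_n^2+3b(\tau_{n-1}^2+\tau_n^2),\qquad B_{n,n+1}=3b\tau_n^2\qquad(n\ge1).
$$
The odd matrix is obtained by deleting row and column $0$. Let $B_*$ be the block with indices $n\ge2$. From (3), (6) and $a\ge g/2$,
$$
b\le\frac g{2+g}\le\frac13,\qquad\|B_*\|\le3(0.0009+0.1588\,b)<0.2. \tag{A1}
$$

**Part (i).** By (3) and (4), $(1-g)\sum_{n\ge1}u_n^2\le0.048$ and $\sum_{n\ge1}\tau_n^2\le0.15$. Subtracting $3$ from the even trace, we find
$$
\sum_j\lambda_j\le3\Big(0.048+\frac{g(1.3-g)}{2+g}\Big)<0.8.
$$
Interlacing gives $\lambda_2^-\le\lambda_1$. Also $\lambda_1^-<3$, because the top even eigenvector $u$ has $u_0\ne0$.

**Part (ii).** Write $\tau=\tau_1$. We have $\partial_gT_1\ge0.32$, $0\le\partial_aT_1<1$ and $|\partial T_1/\partial u_2|\le0.22$. Since $|u_2'|\le1.27$, it follows that $a'>0$.

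Put $p=1+\tau^3-2a^3$. Equation (2) with $n=1$ yields
$$
1-g=\frac{1+\tau^3-2a}p,\qquad b=\frac{a(1-a)}p,\qquad\beta=\frac{a(1-a)}{(1+a)^2(1+\tau^3-2a)}. \tag{A2}
$$
Let $h$ be the first diagonal entry of $(1-B_*)^{-1}$, so that $1\le h\le1.25$. By the Schur complement, $1-\lambda_1^-$ has the sign of $p(1-B_{11}-hB_{12}^2)$, which equals
$$
(1-3a+4a^3)-\tau^2\big[3a(1-a)-(1-3a^2)\tau\big]-\frac{9a^2(1-a)^2\tau^4h}p. \tag{A3}
$$

Suppose $a\le0.4$. Then (3) gives $\tau\le0.308$. Next, (2) and $g\le2a$ give $u_2\le0.012$, whence $\tau\le0.295$. So (A3) is at least $0.056-0.0494-0.0057>0$. At $a=0.4$, Eq. (A2) gives $\beta>0.54$.

Suppose $0.41\le a\le0.56$. Then $\tau\ge0.29$, and (A3) is at most $0.046-0.048<0$. At $a=0.41$, Eq. (A2) gives $\beta<0.6$.

It remains to show that $(\lambda_1^-)'>0$ wherever $\lambda_1^-=1$. At such a point $0.4<a<0.41$, so $g\le0.82$, $\tau\le0.313$ and $b\le0.3$. The row sums of $\partial T/\partial u$ are now at most $0.32$ in the first row and $0.19$ in the others. Moreover, $0.43\le\partial_gT_1\le0.46$, and $|\partial_gT_n|\le0.016$ for $n\ge2$. We obtain in turn
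$$
|u'|_\infty\le0.68,\qquad|u_n'|\le0.15\ \ (n\ge2),\qquad a'\ge0.38,\qquad\tau'>0.
$$
For $n\ge2$ we have $\tau_n\le0.043$ and $|\tau_n'|\le0.24$. Finally, $b'/b=1/g-a'/(1+a)\ge0.73$.

Differentiate one third of the form (6), evaluated at the normalized eigenvector. The on-site part is at most $0.047$, and its derivative is at least $-0.169$. The intersite part is therefore at least $0.286$. The derivatives of the $\tau_n$ contribute at least $-0.025$. Hence
$$
\tfrac13(\lambda_1^-)'\ge0.73\cdot0.286-0.169-0.025>0.
$$

**Part (iii).** Equation (2) gives $M_n\le12gM_{n-1}^3$ for $n\ge1$. So for small $g$ the sequence $u_n$ decreases, and $u_n\le12gu_{n-1}^3$. If $v$ vanishes for $|n|<j$, the form (6) is at most $Cgu_{j-1}^2|v|_2^2$. If $v$ is even and supported in $|n|\le j$, the form is at least
$$
c\,gu_{j-1}^2\Big(v_0^2+\sum_{n=0}^{j-1}(v_n+v_{n+1})^2\Big)\ge c_j\,gu_{j-1}^2|v|_2^2.
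$$
By the min–max principle, $\lambda_j$ has exact order $gu_{j-1}^2$, and $\lambda_1^-=O(g)$. This proves (iii).

**Part (iv).** Interlacing for the block with indices $0,1$ gives
$$
\lambda_1\ge B_{00}+B_{11}-3\ge\frac{3g(1-2a)}{2(1+a)}.
$$
At $g=1/2$ we have $a\le0.28$, and this exceeds $1/4$.

Now let $g\le1/2$ and $1/8<\lambda_1<1/4$, so that $b\le\min(a,1/4)$. For the eigenvector $v$, the equation at site $0$ reads $(3-6ba-\lambda_1)v_0=-6bv_1$. We may thus take $v_1=1$, and then $|v_0|\le2.6b\le0.65$. By (A1), $\|B_*\|<1/8<\lambda_1$. The Neumann series for $(\lambda_1-B_*)^{-1}$ shows that $v_n\ge0$ for $n\ge2$. Consequently
$$
\frac{\langle V,F(V^1)\rangle}{\sqrt{1-g}}=\sum_nu_nv_n^3+\beta\sum_n(u_n+u_{n+1})(v_n+v_{n+1})^3\ge2a-|v_0|^3\ge2a-1.1b>0.\qquad∎
$$

## Appendix B: Proof of Lemma 2

We make no attempt to diagonalize the operators $A$, which are close to Jordan blocks at distant sites. Instead we bound their resolvents by determinants of order $O(m^2)$. Determinant conditions and higher-order nondegeneracy are familiar from finite-dimensional KAM theory [16]. The splitting into a finite block and a small tail also appears in [7]. The interpolation step is a Remez inequality for smooth functions, as in [17].

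### 1. A measure estimate

The components of $\omega^0$ are analytic and linearly independent. By compactness there are $q\ge1$ and $c>0$ such that
$$
\max_{0\le j\le q}|\partial_\beta^j(k\cdot\omega)|\ge c|k|\qquad(\beta\in I,\ k\in\mathbb R^{d+1}) \tag{B1}
$$
for $\omega=\omega^0$, and for every $\omega$ close enough to it in $C^q(I)$.

**Lemma 3.** *Let $(\omega,A)$ be real and smooth on $I$. Assume (B1) and, with the $\mathcal K$ norm for $A-N$,*
$$
\frac1{j!}\|\partial_\beta^j(\omega,A-N)\|\le C_0\exp\big(C_0j\log^4(j+2)\big)\qquad(j\ge0). \tag{B2}
$$
*Then for large $m$, the bounds (12) hold for all $2^{m-1}<|k|\le2^m$ outside a set of $\beta$ of measure at most $e^{-cm^2}$. The constants depend only on $I$, $d$ and the constants in (B1), (B2).*

*Proof.* Let $P$ be the restriction to the sites $|n|\le m$. It commutes with $N$, and $\|1-P\|_{X_+\to X}\le e^{-2^m}$. Define
$$
A_L=N+(A-N)P\ \text{ on }X_+,\qquad A_R=N+P(A-N)\ \text{ on }X.
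$$
Each differs from $A$ by $O(e^{-2^m})$ in the operator norm of its space.

Let $\mathsf A$ be the direct sum of the matrix of $PAP$ on the range of $P$ and a zero $2\times2$ block. Its order is $2m+4$. Let $p$ be its characteristic polynomial. The operator $A_R$ acts as $PAP$ on the range of $P$ and as $N$ on the quotient. The operator $A_L$ acts as $N$ on $\ker P$ and as $PAP$ on the quotient. Since $N^2=0$, we get $p(A_L)=p(A_R)=0$.

Put $D=(2m+4)^2$ and
$$
\chi(z)=\det(z-\mathsf A\otimes1+1\otimes\mathsf A).
$$
This polynomial has degree $D$. Its roots are the differences of the roots of $p$, and they are bounded uniformly in $m$. It annihilates the operator $T\mapsto A_LT-TA_R$ on $\mathcal K$. To see this, apply the Cayley–Hamilton theorem to multiplication by $x-y$ in $\mathbb C[x,y]/(p(x),p(y))$. It also annihilates $A_R$, because $p(0)=0$ implies that $p$ divides $\chi$.

For either operator $\mathcal T$, factoring $z-\mathcal T$ out of $\chi(z)-\chi(\mathcal T)$ gives
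$$
\|(z-\mathcal T)^{-1}\|\le D(|z|+C)^{D-1}/|\chi(z)|.
$$
Set $G(\beta)=\chi(ik\cdot\omega(\beta))$. If $|G|>e^{-m^4/2}$, the resolvents at $z=ik\cdot\omega$ are bounded by $\exp(m^4/2+O(m^3))$. A Neumann series absorbs the errors $O(e^{-2^m})$ and yields (12). It remains to measure the set where $|G|\le e^{-m^4/2}$.

Divide $I$ into intervals whose lengths $h$ lie between $\frac12 2^{-m/(2q)}$ and $2^{-m/(2q)}$. By (B1), Taylor's formula and the equivalence of norms on polynomials of degree $q$, each interval contains a point where
$$
|k\cdot\omega|\ge c|k|h^q\ge c'2^{m/2}.
$$
At this point $|G|\ge1$.

Let $r=10qD$ and $\mathcal L=\exp(C_0\log^4(r+2))=2^{o(m)}$. Use the basis of coordinate vectors normalized in $X$. Each entry of the determinant $G$ then has $j$th Taylor coefficient at most $C2^m\mathcal L^j$ for $j\le r$. The Leibniz rule gives, for large $m$,
$$
|G^{(r)}|/r!\le D!\,(C2^m)^D2^{D+r}\mathcal L^r\le2^{2mD}.
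$$
Since $h^r\le2^{-5mD}$, interpolation of $G$ at any $r$ points of an interval has error at most $1/2$ on that interval.

Suppose that $\{|G|\le e^{-m^4/2}\}$ has measure $\sigma>0$ in the interval. Choose $r$ of its points, separated by at least $\sigma/r$. Lagrange's formula at the point where $|G|\ge1$ gives
$$
\tfrac12\le re^{-m^4/2}(rh/\sigma)^{r-1}.
$$
As $r=O(m^2)$, we obtain $\sigma\le he^{-cm^2}$. Summing over the intervals and the $e^{O(m)}$ values of $k$ proves the lemma. ∎

By property (a), the operators in (12) for $(\omega^0,A^0)$ are invertible unless $k\cdot\omega^0$ is a sum of two elements of $\{0,\pm\nu_j:j>d\}$. By linear independence, this happens with $k\ne0$ for only countably many $\beta$. Lemma 3 and the Borel–Cantelli lemma now give Lemma 2(i).

### 2. The iteration

We solve (11) and reduce its linearization at the same time. For a quadruple $(Z,\mu,\Psi,A)$, put $\omega=\omega^0+(0,\mu)$ and $\mathcal D=\omega\cdot\partial_\theta$. Define the errors
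$$
E=\mathcal DZ-A^0Z+\mu-f(\theta,Z),\qquad Q=\Psi^{-1}\big[(A^0+f_Z(\theta,Z))\Psi-\mathcal D\Psi\big]-A.
$$
Here $\Psi(\theta)-1$ and the constant operator $A-A^0$ lie in $\mathcal K$, and hence so does $Q$. We require $AR=-RA$, $AS=SA$, and
$$
Z(-\theta)=RZ(\theta),\qquad Z(\theta+\boldsymbol\pi)=SZ(\theta),
$$
$$
\Psi(-\theta)=R\Psi(\theta)R,\qquad\Psi(\theta+\boldsymbol\pi)=S\Psi(\theta)S.
$$

The induction hypothesis at step $m$ is as follows.

- The quadruple is holomorphic for $|\mathrm{Im}\,\theta|<\frac12+\frac1m$ and for $\beta$ within $\rho_m=e^{-2m^4}$ of a compact set $\Pi_m\subset I$. It is real for real arguments.
- On this domain, $\|E\|_X\le\gamma_m$ and $\|Q\|_{\mathcal K}\le\gamma_m$.
- The correction made at each earlier step $l$ had size at most $\gamma_l^{1/2}$.

For $m=m_0$ take $(0,0,1,A^0)$ and $\Pi_{m_0}=I$.

Let $\Pi_{m+1}$ be the part of $\Pi_m$ where the current pair $(\omega,A)$ satisfies $(M_m)$. Since $\sum_l\gamma_l^{1/2}/\rho_{l+1}<\infty$, Cauchy's estimate bounds $\partial_\beta(\omega,A)$ uniformly within $\rho_m/2$ of $\Pi_m$. Hence (12) holds, with an extra factor $2$, within $\rho_{m+1}$ of $\Pi_{m+1}$.

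Let $\mathcal P$ be the Fourier truncation to $|k|\le2^m$, and let $\langle\cdot\rangle$ denote the mean over $\theta$. First solve
$$
\mathcal DW-AW=-\mathcal P\,\Xi,\qquad\Xi=\Psi^{-1}(E+\hat\mu+\hat\mu\cdot\partial_\theta Z) \tag{B3}
$$
for $\hat\mu$ and a trigonometric polynomial $W$ with $\langle W\rangle=\alpha(V,0)$.

By the symmetries, the mean of (B3) lies in the space $\{z:Sz=z,\ Rz=-z\}$. This space has dimension $d+1$, with coordinates $s_0,\dots,s_d$. The linear map acting on the unknowns $(\alpha,\hat\mu)$ is a small perturbation of $(\alpha,\hat\mu)\mapsto(-\alpha,\hat\mu)$. So $\alpha$ and $\hat\mu$ are uniquely determined and are $O(\gamma_m)$. The other harmonics of $W$ are determined by the first bound in (12).

Put $Z_+=Z+\Psi W$ and $\mu_+=\mu+\hat\mu$. The new error is
$$
E_+=\Psi(1-\mathcal P)\Xi-\Psi QW+\hat\mu\cdot\partial_\theta(\Psi W)-\big[f(Z_+)-f(Z)-f_Z(Z)\Psi W\big].
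$$
At the same time, $Q$ becomes
$$
\tilde Q=Q+\Psi^{-1}\big[(f_Z(Z_+)-f_Z(Z))\Psi-\hat\mu\cdot\partial_\theta\Psi\big].
$$
Next, use the second bound in (12) to solve
$$
\mathcal DT-(\mathrm{ad}A)T=\mathcal P\tilde Q-\langle\tilde Q\rangle,\qquad\langle T\rangle=0.
$$
Put $\Psi_+=\Psi(1+T)$ and $A_+=A+\langle\tilde Q\rangle$. Then
$$
(1+T)Q_+=(1-\mathcal P)\tilde Q+\tilde QT-T\langle\tilde Q\rangle-\hat\mu\cdot\partial_\theta T.
$$
Uniqueness of these solutions preserves reality and the symmetries.

The strip narrows by about $m^{-2}$, so Cauchy estimates and Fourier sums cost only powers of $m$. Thus $W,\hat\mu,\tilde Q,T$ are bounded by $e^{Cm^4}\gamma_m$, and all corrections are at most $\gamma_m^{1/2}$. Every term of $E_+$ and $Q_+$ is either quadratic or a Fourier tail. For large $m_0$, therefore,
$$
\|E_+\|_X+\|Q_+\|_{\mathcal K}\le e^{Cm^4}\gamma_m\big(\gamma_m+e^{-c2^m/m^2}\big)\le\gamma_m^{3/2}=\gamma_{m+1}.
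$$
This closes the induction.

For $\beta\in\bigcap\Pi_m$, the iterates converge on $|\mathrm{Im}\,\theta|\le1/2$ to a solution of (11) of size $O(\gamma_{m_0}^{1/2})$. Write $(\omega_m,A_m)$ for the pair at step $m$. The operator $A_m^2$ is compact, so $0$ is in the spectrum of $A_m$. Then (12) gives $|k\cdot\omega_m|\ge e^{-m^4}$ for $0<|k|\le2^m$. Since $|\omega-\omega_m|\le C\gamma_m^{1/2}$, the limit frequencies are rationally independent.

### 3. The excluded couplings

Multiply the correction to $(\omega,A)$ made at step $l$ by a smooth cutoff. Take it equal to $1$ on $\Pi_{l+1}$ and supported within $\rho_{l+1}/2$ of that set. With a mollifier of Gevrey class $2$, the $j$th Taylor coefficient of the product is at most $\gamma_l^{1/2}(Cj/\rho_{l+1})^j$ for $j\ge1$. Adding these products to $(\omega^0,A^0)$ extends $(\omega_m,A_m)$ from $\Pi_m$ to $I$. Moreover,
$$
\sum_l\exp\Big(2j(l+1)^4-\tfrac12(3/2)^l\Big)\le C\exp\big(Cj\log^4(j+2)\big),
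$$
as one sees by splitting the sum at a large multiple of $\log(j+2)$. So the extensions satisfy (B2) uniformly. For large $m_0$ they are $C^q$-close to $(\omega^0,A^0)$ and satisfy (B1) as well.

Let $m>m_0$ and $\beta\in\Pi_m$. The previous pair satisfies $(M_{m-1})$. By a Neumann series, the current pair satisfies (12) for $|k|\le2^{m-1}$. Lemma 3 handles the remaining $k$, so $\Pi_m\setminus\Pi_{m+1}$ has measure at most $e^{-cm^2}$. Summation over $m>m_0$ gives the bound in Lemma 2(ii). Each step imposes closed conditions on continuous functions of $(\beta,\varepsilon)$, which gives joint measurability. ∎
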